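\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Keep}{\mathrm{Keep}}
\DeclareMathOperator{\diam}{diam}
\def\eps{\varepsilon}
\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\B{{\mathcal{B}}}

\title{A short proof that the limit point in the Jante's law process is absolutely continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Jante's law process, a population holds opinions in a convex body $\B\subseteq\R^d$, and the opinion furthest from the average is repeatedly replaced by a uniformly random one. Crane and Volkov proved that the limiting consensus has an absolutely continuous distribution, as Grinfeld, Volkov and Wade had conjectured. We give a short, self-contained proof for every convex body, bounded or not, and every initial configuration. A single construction, in which each new opinion nearly copies an existing one, removes the initial opinions and at the same time takes the process away from the boundary. Fubini's theorem and L\'evy's zero--one law do the rest. The proof also applies to bounded Lipschitz domains, which settles the case of smooth non-convex regions left open by Crane and Volkov.
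\end{abstract}

\section{Introduction}

\subsection{The model}

Grinfeld, Volkov and Wade~\cite{GVW} considered $N\ge3$ points in $[0,1]^d$, of which the one furthest from the centre of mass is replaced, at each step, by an independent uniform point. They proved that the other $M=N-1$ points, called the \emph{core}, converge to a single random point, and they conjectured that its distribution is absolutely continuous. Crane and Volkov~\cite{CV} proved the conjecture, with any convex body in place of the cube. \textbf{Our aim is to give a much shorter proof of their theorem.} Like them, we observe the core only at the times when it changes, which gives a Markov chain that makes sense in unbounded bodies too.

Fix $d\ge1$ and $M\ge2$. We write $\lambda$ for Lebesgue measure, $B(x,r)$ for an open Euclidean ball, and $\mu(X)$ for the centre of mass of a finite collection $X$ of points. A \emph{convex body} is a closed convex set $\B\subseteq\R^d$, possibly unbounded, with non-empty interior. A \emph{configuration} is a set of $M$ distinct points. The new points that a configuration $X$ accepts form the set
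$$
\Keep(X)=\Bigl\{y\in\R^d:\ \Vert y-m\Vert<\max_{x\in X}\Vert x-m\Vert,\ \text{where } m=\frac{y+M\mu(X)}{M+1}\Bigr\}.
$$
For $y\in\Keep(X)$, let $X^y$ be the result of replacing a point of $X$ furthest from $m$ by $y$.

\begin{defn}[$\B$-valued Jante's law process]
Let $Y(0)$ be a configuration in $\B$. For $n\ge1$, given the past, choose the \emph{arrival} $y_n$ uniformly from $\B\cap\Keep(Y(n-1))$, and put $Y(n)=Y(n-1)^{y_n}$.
\end{defn}

Lemmas~\ref{L: keep} and~\ref{L: copy} below show that $\B\cap\Keep(X)$ has finite and positive volume. The arrivals that would cause a tie or a repeated point lie in finitely many hyperplanes, and we ignore this null event. We write $\P^{\B}_X$ and $\E^{\B}_X$ for probability and expectation when $Y(0)=X$, and drop the superscript when $\B$ is understood. We call $\xi$ the \emph{limit point} of the process if $\max_{x\in Y(n)}\Vert x-\xi\Vert\to0$.

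\subsection{Outline and results}

\begin{thm}[Theorem~2 in~\cite{CV}]\label{T: main}
For every convex body $\B\subseteq\R^d$ and every configuration $S\subset\B$, the $\B$-valued Jante's law process started at $S$ a.s.\ has a limit point $\xi$, and the distribution of $\xi$ is absolutely continuous with respect to $\lambda$.
\end{thm}

When $\B=\R^d$, translation invariance shows that $\xi$ avoids any given null set for \emph{almost every} initial configuration. To make use of this, we need the process to lose all of its original points and to stop feeling the boundary of $\B$. By a zero--one law, it is enough that this should happen with probability bounded away from zero.

In \S\ref{S: prelim} we show that an arrival near a suitable point of the configuration shrinks it by a fixed factor, and we deduce that $\xi$ exists. In \S\ref{S: bounded} we reduce to bounded $\B$. The main step is in \S\ref{S: escape}. We place a tiny target ball next to each original point, in the interior of $\B$, and ask the arrivals to land in these targets. The configuration can then be made to keep shrinking until it lies in a single target. At that moment the original points are gone, and the boundary is far away relative to the size of the configuration. We finish the proof in \S\ref{S: proof}. The appendix, which is not needed for Theorem~\ref{T: main}, records that the same argument covers non-convex Lipschitz domains.

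\subsection{Related work}

The proof in~\cite{CV} treats the original points and the boundary separately. The original points are removed in \cite[\S4]{CV} by means of a supermartingale, a comparison of two perturbed trajectories, and compactness. The case $\B=\R^d$ is then settled in \cite[\S5]{CV} by splitting the space of trajectories into semi-algebraic pieces and resampling a translation within each piece. The boundary is handled in \cite[\S6]{CV} by a volume estimate for inner shells of convex bodies, a second supermartingale, two escape lemmas and several sequences of stopping times. Here Lemmas~\ref{L: spread} and~\ref{L: targets} and the short argument of \S\ref{S: proof} take the place of those three sections. In particular, we never track the distance from the process to the boundary.

Several ingredients are borrowed, although we prove them all. The use of the moment of inertia as a Lyapunov function comes from~\cite{GVW}. The one-step estimate in Lemma~\ref{L: copy} is due to Kennerberg and Volkov~\cite{KV}, who named the process and used this estimate to study convergence for general sampling distributions. From~\cite{CV} we take the reduction to bounded bodies, the idea of controlling the ratio between the size of a configuration and its smallest gap, and the plan of comparing with the $\R^d$-valued process and exploiting translations once the original points have gone. (A scale-free version of the process already appears in \cite[\S3.4]{GVW}.) Lemma~\ref{L: spread} is a geometric drift argument of the standard Foster--Lyapunov kind. What is new is the construction in Lemma~\ref{L: targets}, and the direct route from it to the theorem.

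\section{Preliminaries}\label{S: prelim}

For a collection $X$ of $M$ points, with repetitions allowed, put
$$
R(X)=\Bigl(\sum_{x\in X}\Vert x-\mu(X)\Vert^2\Bigr)^{1/2}.
$$
Every point of $X$ is within $R(X)$ of $\mu(X)$, so $\diam X\le2R(X)$. For all $p\in\R^d$,
\begin{equation}\label{E: axis}
\sum_{x\in X}\Vert x-p\Vert^2=R(X)^2+M\Vert \mu(X)-p\Vert^2.
\end{equation}
Hence $R(X)\le Mt$ if $X$ lies in a closed ball of radius $t$. It also follows that $R(X)$ is the distance in $(\R^d)^M$ from $X$ to the diagonal $\{(p,\dots,p):p\in\R^d\}$, so moving one point a distance $t$ changes $R$ by at most~$t$.

\begin{lemma}[essentially Lemmas~1 and~3 in~\cite{CV}; see also \cite{GVW,KV}]\label{L: keep}
Let $X$ be a configuration.
\begin{itemize}
\item[(a)] A point $y$ lies in $\Keep(X)$ if and only if replacing some point of $X$ by $y$ strictly decreases $R$. In that case $X^y$ minimizes $R$ among the $M$ possible replacements. In particular, $R(Y(n))$ is decreasing in $n$.
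\item[(b)] $\Keep(X)\subseteq B(\mu(X),3R(X))$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\mu(X)=0$. Let $W$ be the collection of $M+1$ points formed by $X$ and $y$, with centre of mass $m=y/(M+1)$. Deleting a point $w$ from $W$ moves the centre of mass to $m-(w-m)/M$, so by~\eqref{E: axis} the remaining points have
$$
R^2=\sum_{v\in W}\Vert v-m\Vert^2-\frac{M+1}{M}\Vert w-m\Vert^2.
$$
This is strictly decreasing in $\Vert w-m\Vert$, which proves (a). If $y\in\Keep(X)$, then
$$
\frac{M}{M+1}\Vert y\Vert=\Vert y-m\Vert<\max_{x\in X}\Vert x-m\Vert\le R(X)+\frac{\Vert y\Vert}{M+1},
$$
so $\Vert y\Vert<\frac{M+1}{M-1}R(X)\le3R(X)$.
\end{proof}

From now on, let $\eta=1/(4M^2)$.

\begin{lemma}[adapted from the proofs of Theorems~1 and~2 in~\cite{KV}]\label{L: copy}
Every configuration $X$ contains a point $x^*$ such that each $y\in B(x^*,\eta R(X))$ lies in $\Keep(X)$ and satisfies $R(X^y)\le(1-\eta)R(X)$.
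\end{lemma}

\begin{proof}
Take $\mu(X)=0$ and $R(X)=1$. Let $w$ be a point of $X$ of largest norm, so that $\Vert w\Vert^2\ge1/M$. Since $\sum_{x\in X}x\cdot w=0$, some $x^*\in X$ has $x^*\cdot w\le0$, and then $\Vert x^*-w\Vert^2\ge1/M$. Replace $w$ by a second copy of $x^*$. The centre of mass becomes $(x^*-w)/M$, so by~\eqref{E: axis} the new collection has
$$
R^2=1-\Vert w\Vert^2+\Vert x^*\Vert^2-\frac{\Vert x^*-w\Vert^2}{M}\le1-\frac1{M^2}\le(1-2\eta)^2.
$$
Moving the second copy from $x^*$ to $y$ increases $R$ by at most $\eta$. Now apply Lemma~\ref{L: keep}(a).
\end{proof}

Let $\Gamma=\bigcup_{n\ge0}\Keep(Y(n))$. This is the part of space that the process ever inspects.

\begin{prop}[essentially Corollary~2, Proposition~1 and Lemma~9 in~\cite{CV}]\label{P: conv}
There are constants $\theta\in(0,1)$ and $L\ge6$ such that, for every convex body $\B$ and every configuration $X\subset\B$,
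\begin{itemize}
\item[(a)] $\E_X R(Y(1))\le\theta R(X)$;
\item[(b)] $\P_X$-a.s., the limit point $\xi$ exists and $\Gamma$ is bounded;
\item[(c)] $\P_X\bigl(\Gamma\subseteq B(\mu(X),LR(X))\bigr)\ge1/2$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{L: keep}(b), $\Keep(X)\subseteq B(x^*,4R(X))$. Since $\B$ is convex, the homothety with centre $x^*$ and ratio $\eta/4$ maps $\B\cap\Keep(X)$ into its subset $\B\cap B(x^*,\eta R(X))$. Therefore
\begin{equation}\label{E: hit}
\P_X\bigl(y_1\in B(x^*,\eta R(X))\bigr)\ge(\eta/4)^d,
\end{equation}
and Lemmas~\ref{L: keep}(a) and~\ref{L: copy} give (a) with $\theta=1-\eta(\eta/4)^d$.

Write $R_n=R(Y(n))$, $\mu_n=\mu(Y(n))$ and $T=\sum_{n\ge0}R_n$. By (a), $\E_XT\le R(X)/(1-\theta)$, so $T<\infty$ a.s. The points that arrive and depart at step $n+1$ are within $3R_n$ and $R_n$ of $\mu_n$ respectively, so $\Vert\mu_{n+1}-\mu_n\Vert\le4R_n/M\le2R_n$. Thus $\mu_n$ converges and $R_n\to0$, and Lemma~\ref{L: keep}(b) gives $\Gamma\subseteq B(\mu_0,3T)$. This proves (b), and Markov's inequality gives (c) with $L=6/(1-\theta)$.
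\end{proof}

\section{Reduction to the case of a bounded body}\label{S: bounded}

Suppose that two bodies satisfy $\B\cap U=\B'\cap U$ for some closed set $U$. The two processes have the same transition law from any common state $W$ with $\Keep(W)\subseteq U$, so they can be run together until this inclusion first fails. Hence, for every configuration $X\subset\B\cap\B'$ and every Borel set $A$,
\begin{equation}\label{E: local}
\P^{\B}_X(\xi\in A,\ \Gamma\subseteq U)\le\P^{\B'}_X(\xi\in A).
\end{equation}
Suppose that Theorem~\ref{T: main} holds for bounded bodies, and let $\lambda(A)=0$. Apply~\eqref{E: local} with $X=S$, with $U$ the closed ball of a large radius $j$ about the origin, and with $\B'=\B\cap U$. The right side is zero. As $j\to\infty$ the left side tends to $\P^{\B}_S(\xi\in A)$, because $\Gamma$ is a.s.\ bounded. So the theorem holds for $\B$ as well, and \textbf{from now on we assume that $\B$ is bounded}.

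We will use boundedness through the following property. There is a constant $\kappa\in(0,1)$ such that, for all $x\in\B$ and $0<r\le\diam\B$,
\begin{equation}\label{E: ball}
(\B\cap B(x,r))\setminus\{x\}\ \text{ contains an open ball of radius }\kappa r.
\end{equation}
To see this, fix two disjoint open balls in $\B$ of the same radius $\kappa\diam\B$. One of them misses $x$. Take its image under the homothety with centre $x$ and ratio $r/\diam\B$.

\section{The original points and the boundary are left behind together}\label{S: escape}

In this section constants may depend on $d$, $M$ and $\kappa$, but not on the configuration. Define the events
$$
G_n=\bigl\{Y(n)\subseteq\{y_1,\dots,y_n\}\text{ and }\Keep(Y(j))\subseteq\B\text{ for all }j\ge n\bigr\},
$$
and let $G=\bigcup_nG_n$.

\begin{prop}\label{P: escape}
There is a constant $c>0$ such that $\P_X(G)\ge c$ for every configuration $X\subset\B$.
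\end{prop}

We first wait until no two points are unusually close. Let $\delta(X)$ be the smallest distance between two points of $X$.

\begin{lemma}\label{L: spread}
There is a constant $H$ such that, for every configuration $X\subset\B$, there is an $n$ with $\P_X\bigl(R(Y(n))\le H\delta(Y(n))\bigr)\ge1/2$.
\end{lemma}

\begin{proof}
Let $V=(R/\delta)^{1/2}$. A closest pair in $Y(1)$ either lies in $X$ or contains $y_1$, and $R(Y(1))\le R(X)$, so
$$
V(Y(1))\le\Bigl(\frac{R(Y(1))}{\delta(X)}\Bigr)^{1/2}+\sum_{x\in X}\Bigl(\frac{R(X)}{\Vert y_1-x\Vert}\Bigr)^{1/2}.
$$
The first term has mean at most $\sqrt\theta\,V(X)$, by Proposition~\ref{P: conv}(a) and Jensen's inequality. Since $\eta R(X)\le\diam\B$, Lemma~\ref{L: copy} and~\eqref{E: ball} show that $\B\cap\Keep(X)$ contains a ball of radius $\kappa\eta R(X)$. So each vector $(y_1-x)/R(X)$ has density at most $1/\lambda(B(0,\kappa\eta))$, and it lies in $B(0,4)$ by Lemma~\ref{L: keep}(b). As $\Vert v\Vert^{-1/2}$ is integrable on $B(0,4)$, the sum has mean at most a constant $C$.

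Thus $\E_XV(Y(1))\le\sqrt\theta\,V(X)+C$ for every $X$. By iteration,
$$
\E_XV(Y(n))\le\theta^{n/2}V(X)+C',\qquad\text{where } C'=\frac{C}{1-\sqrt\theta}.
$$
This is at most $2C'$ for large $n$, and Markov's inequality gives the result with $H=(4C')^2$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{L: targets}
There is a constant $c_0>0$ with the following property. If $X\subset\B$ is a configuration with $R(X)\le H\delta(X)$, then with $\P_X$-probability at least $c_0$ the process visits a configuration $Z$ such that
\begin{equation}\label{E: goal}
Z\cap X=\emptyset\qquad\text{and}\qquad B(\mu(Z),LR(Z))\subseteq\B.
\end{equation}
\end{lemma}

\begin{proof}
Put $r=\eta\delta(X)/8$ and $\eps=\kappa r/(2LM)$. The balls $B(x,r)$, for $x\in X$, are disjoint. For each $x\in X$ use~\eqref{E: ball} to choose a ball
$$
B(q_x,\kappa r)\subseteq(\B\cap B(x,r))\setminus\{x\},
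$$
and call the smaller concentric ball $Q_x=B(q_x,\eps)$ a \emph{target}. A configuration $Z$ contained in one target $Q_x$ has $\mu(Z)\in Q_x$ and $R(Z)\le M\eps$. Since $\eps+LM\eps\le\kappa r$, it satisfies~\eqref{E: goal}.

Call a configuration $W\subset X\cup\bigcup_{x\in X}Q_x$ \emph{unfinished} if it is not contained in a single target. For example, $X$ is unfinished. We claim that if $W$ is unfinished, then $R(W)\ge\eps$, and there is a target $Q_x$ such that
\begin{equation}\label{E: step}
Q_x\subseteq\Keep(W)\qquad\text{and}\qquad R(W^y)\le(1-\eta)R(W)\ \text{ for all }y\in Q_x.
\end{equation}

Suppose first that $W$ meets at least two of the balls $B(x,r)$. Then $2R(W)\ge\delta(X)-2r\ge\delta(X)/2$, so $\eta R(W)\ge2r$, and in particular $R(W)\ge\eps$. The point $w^*\in W$ given by Lemma~\ref{L: copy} lies in some $B(x,r)$. For this $x$ we have $Q_x\subseteq B(w^*,2r)\subseteq B(w^*,\eta R(W))$, which gives~\eqref{E: step}.

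Otherwise $W$ consists of one point $x\in X$ and $M-1$ points of $Q_x$. Then $2R(W)\ge\kappa r-\eps\ge4M\eps$. Replacing $x$ by any $y\in Q_x$ brings $R$ down to at most $M\eps\le R(W)/2$, so~\eqref{E: step} follows from Lemma~\ref{L: keep}(a). This proves the claim.

By hypothesis $\eps\ge\beta R(X)$, where $\beta=\kappa\eta/(16LMH)$. Fix $k\ge1$ with $(1-\eta)^k<\beta$. Whenever the process is at an unfinished configuration $W$, the next arrival lands in the target given by~\eqref{E: step} with probability at least
$$
\Bigl(\frac{\eps}{3R(W)}\Bigr)^d\ge\Bigl(\frac{\eps}{3R(X)}\Bigr)^d\ge\Bigl(\frac\beta3\Bigr)^d,
$$
by Lemma~\ref{L: keep}. After such a step the configuration is either unfinished or contained in a single target. It cannot still be unfinished after $k$ such steps from $X$, because then $R\le(1-\eta)^kR(X)<\eps$. So we may take $c_0=(\beta/3)^{dk}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: escape}]
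Take $n$ from Lemma~\ref{L: spread}, and apply Lemma~\ref{L: targets} to the process restarted at $Y(n)$. With probability at least $c_0/2$, the process later visits a configuration $Z$ with $Z\cap Y(n)=\emptyset$ and $B(\mu(Z),LR(Z))\subseteq\B$. All points of such a $Z$ are arrivals. By the strong Markov property at the first such visit and Proposition~\ref{P: conv}(c), the event $G$ then has conditional probability at least $1/2$. So we may take $c=c_0/4$.
\end{proof}

\section{Proof of Theorem 1}\label{S: proof}

Fix a Borel set $A\subset\R^d$ with $\lambda(A)=0$. We must show that $\P^{\B}_S(\xi\in A)=0$.

For a configuration $Z$ let $g(Z)=\P^{\R^d}_Z(\xi\in A)$. We regard $g$ as a symmetric Borel function on $(\R^d)^M$, equal to zero where two points coincide. The $\R^d$-valued process is translation invariant, so for $Z=\{z_1,\dots,z_M\}$ Fubini's theorem gives
$$
\int_{\R^d}g(z_1+v,\dots,z_M+v)\dd v=\int_{\R^d}\P^{\R^d}_Z(\xi+v\in A)\dd v=\E^{\R^d}_Z\lambda(A-\xi)=0.
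$$
Setting $z_1=0$ and integrating over $z_2,\dots,z_M$, we find that $g=0$ almost everywhere on $(\R^d)^M$.

Now start the $\B$-valued process at any configuration $X\subset\B$. Each arrival has a conditional density given the earlier ones, so $y_1,\dots,y_n$ have a joint density, and so do any $M$ of them. There are only finitely many ways to choose $M$ of them, so $g(Y(n))=0$ a.s.\ on the event $\{Y(n)\subseteq\{y_1,\dots,y_n\}\}$. By the Markov property at time $n$, and~\eqref{E: local} with $U=\B$ and $\B'=\R^d$,
$$
\P^{\B}_X\bigl(G_n\cap\{\xi\in A\}\bigr)\le\E^{\B}_X\bigl[\mathbf 1\{Y(n)\subseteq\{y_1,\dots,y_n\}\}\,g(Y(n))\bigr]=0.
$$
Taking the union over $n$ and using Proposition~\ref{P: escape}, we obtain
$$
\P^{\B}_X(\xi\in A)\le1-c\qquad\text{for every configuration }X\subset\B.
$$

Finally, by the Markov property again,
$$
\P^{\B}_S\bigl(\xi\in A\mid Y(0),\dots,Y(n)\bigr)=\P^{\B}_{Y(n)}(\xi\in A)\le1-c\qquad\text{for all }n.
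$$
The event $\{\xi\in A\}$ is determined by the whole trajectory, so by L\'evy's zero--one law \cite[\S4.6]{Dur} the left side converges a.s.\ to its indicator. That indicator is therefore a.s.\ zero, that is, $\P^{\B}_S(\xi\in A)=0$. \qed

\section*{Appendix: Non-convex domains}

Crane and Volkov \cite[Appendix~3]{CV} leave open whether the limit point avoids the boundary, and is absolutely continuous, when $\B$ is a non-convex region bounded by a compact smooth hypersurface. Our targets sit next to points of the configuration, so we never need a centre of mass to belong to $\B$, and the proof covers this case too.

\begin{thm}
Let $\B\subset\R^d$ be a compact set with non-empty interior that satisfies~\eqref{E: ball} for some $\kappa\in(0,1)$. From any initial configuration in $\B$, the $\B$-valued Jante's law process a.s.\ converges to a point $\xi$ in the interior of $\B$, and the distribution of $\xi$ is absolutely continuous.
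\end{thm}

The closure of a bounded Lipschitz domain satisfies~\eqref{E: ball}, since each of its points is the vertex of a truncated cone of fixed shape and size contained in it.

\begin{proof}
For a bounded body, convexity was used only to obtain~\eqref{E: ball}, the positivity of $\lambda(\B\cap\Keep(X))$, and~\eqref{E: hit}. By~\eqref{E: ball}, the set $\B\cap B(x^*,\eta R(X))$ contains a ball of radius $\kappa\eta R(X)$. Together with Lemmas~\ref{L: keep}(b) and~\ref{L: copy}, this gives the positivity, and it gives~\eqref{E: hit} with $(\kappa\eta/3)^d$ in place of $(\eta/4)^d$. The constants $\theta$ and $L$ now depend on $\kappa$, and the proofs of convergence and absolute continuity are otherwise unchanged. Lastly, the open balls in~\eqref{E: ball} miss $\partial\B$, so $\partial\B$ has no points of density. By Lebesgue's density theorem $\lambda(\partial\B)=0$, and hence $\xi\notin\partial\B$ a.s.
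\end{proof}

\begin{thebibliography}{9}

\bibitem{CV}
E.~Crane and S.~Volkov.
The limit point in the Jante's law process has an absolutely continuous distribution.
arXiv:2211.15237 (2022).

\bibitem{Dur}
R.~Durrett.
\emph{Probability: Theory and Examples}, 5th edition.
Cambridge University Press, 2019.

\bibitem{GVW}
M.~Grinfeld, S.~Volkov and A.~R.~Wade.
Convergence in a multidimensional randomized Keynesian beauty contest.
\emph{Adv.\ in Appl.\ Probab.} \textbf{47} (2015), 57--82.

\bibitem{KV}
P.~Kennerberg and S.~Volkov.
Jante's law process.
\emph{Adv.\ in Appl.\ Probab.} \textbf{50} (2018), 414--439. arXiv:1703.05564.

\end{thebibliography}

\end{document}
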